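\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\hQ}{\widehat Q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Occupation times until first passage]{Occupation times until first passage for L\'evy processes with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Laplace transform of the time that a L\'evy process spends below zero before it first passes below a negative level. Jumps of both signs are allowed, with an arbitrary L\'evy measure. The answer is an ordered cosine of two measures built from the Wiener--Hopf factors. We also obtain the joint law of the occupation time, the position and the minimum, and a quadratic identity linking the process to its dual. For symmetric processes the answer is an ordinary cosine. Under integrability conditions, its angle and the distribution of the occupation time are expressed through the eigenvalues of a Hankel operator.
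\end{abstract}

\maketitle

\section{Introduction and results}

Let $X=(X_t)_{t\ge0}$ be a real-valued L\'evy process, with $\e[\ee^{\ii\xi X_t}]=\ee^{-t\Psi(\xi)}$. It starts from $0$ under $\p$ and from $x$ under $\p_x$. Except in Proposition~\ref{P:series}, we assume that $X$ is not a compound Poisson process (the zero process counts as one). For $b\ge0$, put
$$
A_t=\int_0^t\ind_{\{X_s<0\}}\,\dd s,\qquad \tau=\tau_{-b}^-=\inf\{t>0\colon X_t<-b\}.
$$
Writing $X_s\le0$ in place of $X_s<0$ almost surely does not change $A$. Landriault, Renaud and Zhou \cite[Theorem 2]{LRZ} found $\e[\ee^{-\lambda A_\tau}]$ when $X$ has no positive jumps and $\e[X_1]\ge0$. Our aim is to remove both hypotheses.

Fix $\lambda>0$ and $q\ge0$, and set $p=q+\lambda$ and $\rho=\lambda/p$. Let $\ee_q$ be an independent exponential time of rate $q$, with $\ee_0=\infty$. Write $\overline X$ and $\underline X$ for the running supremum and infimum. The \emph{Wiener--Hopf factors} at rate $p$ are the laws of
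$$
U=\overline X_{\ee_p}\qquad\text{and}\qquad D=-\underline X_{\ee_p}.
$$
From independent copies $D_1,U_1,D_2,U_2,\dots$ of these variables, form the zigzag with \emph{troughs} $T_n$ and \emph{peaks} $P_n$ given by
$$
P_0=0,\qquad T_n=P_{n-1}-D_n,\qquad P_n=T_n+U_n .
$$
Define a measure on $[0,\infty)$ by
\begin{equation}\label{E:Q}
Q(\dd y)=\sum_{n\ge1}\rho^{\,n-1/2}\,\p\Big\{P_1,\dots,P_{n-1}>0,\ T_n=\min_{k\le n}T_k,\ -T_n\in\dd y\Big\}.
\end{equation}
It is locally finite and does not depend on $b$. A hat marks the corresponding object for the dual process $-X$. Thus $\hQ$ is obtained by exchanging $U$ and $D$.

For locally finite complex measures $\alpha,\beta$ on $[0,\infty)$, let $J_0=1$ and
$$
J_k(b)=\int_{0\le y_1<\dots<y_k\le b}\alpha(\dd y_1)\beta(\dd y_2)\alpha(\dd y_3)\cdots,
$$
where the $k$ factors alternate. The \emph{ordered cosine} and \emph{ordered sine} are
$$
\C[\alpha,\beta]=\sum_{n\ge0}(-1)^nJ_{2n},\qquad \Sn[\alpha,\beta]=\sum_{n\ge0}(-1)^nJ_{2n+1}.
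$$
Both series converge, since $|J_k(b)|\le\big((|\alpha|+|\beta|)[0,b]\big)^k/k!$.

\begin{theorem}\label{T:general}
\textup{(i)} For $\lambda>0$, $q\ge0$ and $b\ge0$,
\begin{equation}\label{E:main}
\e\left[\ee^{-\lambda A_{\tau\wedge\ee_q}}\right]=\C[\hQ,Q](b).
\end{equation}
\textup{(ii)} If moreover $q>0$, then, for $\xi\in\reals$,
\begin{equation}\label{E:joint}
\e\left[\ee^{-\lambda A_{\ee_q}+\ii\xi X_{\ee_q}};\ee_q<\tau\right]
=c\,\e\big[\ee^{\ii\xi\overline X_{\ee_q}}\big]\,\Sn\big[\ee^{-\ii\xi y}Q(\dd y),\ee^{\ii\xi y}\hQ(\dd y)\big](b),
\end{equation}
where
$$
c=\frac{q}{\sqrt{\lambda p}}\exp\left(\int_0^\infty\frac{\ee^{-qt}-\ee^{-pt}}{t}\,\p\{X_t>0\}\,\dd t\right).
$$
\end{theorem}

The case $q=0$ of \eqref{E:main} is the quantity studied in \cite{LRZ}. Equation~\eqref{E:joint} determines the joint law of $(A_t,X_t,\underline X_t)$, and it becomes the Wiener--Hopf factorization as $\lambda\downarrow0$. Put
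$$
u(b)=\e\left[\ee^{-\lambda A_{\tau\wedge\ee_q}}\right],\qquad v(b)=\e\left[\ee^{-\lambda A_{\ee_q}};\ee_q<\tau\right].
$$
For $q>0$, the theorem also gives the joint transform of $\tau$ and $A_\tau$, because
\begin{equation}\label{E:uv}
\e\left[\ee^{-q\tau-\lambda A_\tau};\tau<\infty\right]=u(b)-v(b).
\end{equation}

The occupation times of $X$ and $-X$ are tied together at every level $b$.

\begin{corollary}\label{C:dual}
Let $w=\Sn[\hQ,Q]$ and $\widehat w=\Sn[Q,\hQ]$. Then $u\widehat u+w\widehat w=1$ on $[0,\infty)$ for every $q\ge0$. For $q>0$, this reads
\begin{equation}\label{E:dual}
u(b)\,\widehat u(b)+\frac{\lambda}{q}\,v(b)\,\widehat v(b)=1 .
\end{equation}
\end{corollary}

We next turn to symmetric processes, for which the solution has a closed form. For $q>0$, let $V(\dd y)=q^{-1/2}\,\p\{\overline X_{\ee_q}\in\dd y\}$. For $q=0$, let $V$ be the increasing limit of these measures, which is the renewal measure of the ladder height process. Write $V(b)=V[0,b]$. For $b>0$, define the Hankel operator
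$$
Hf(x)=\int_{[0,x]}f(b-x+y)\,V(\dd y),\qquad 0\le x\le b .
$$
It is bounded and self-adjoint on $L^2(0,b)$, and it does not depend on $\lambda$.

\begin{theorem}\label{T:sym}
Assume that $X$ is symmetric. Let $b>0$ and $\Theta=Q[0,b]$.

\textup{(i)} We have $\Theta<\pi/2$ and
\begin{equation}\label{E:cos}
\e\left[\ee^{-\lambda A_{\tau\wedge\ee_q}}\right]=\cos\Theta,\qquad
\e\left[\ee^{-q\tau-\lambda A_\tau}\right]=\cos\Theta-\sqrt{q/\lambda}\,\sin\Theta .
\end{equation}
As $b\to\infty$, $\Theta$ increases to $\arcsin\sqrt\rho$.

\textup{(ii)} If $\int_\reals(1+\Psi(\xi))^{-3/2}\dd\xi<\infty$, then $H$ is compact. Its non-zero eigenvalues $\mu_n$, listed with multiplicity, satisfy $\sum_n|\mu_n|^3<\infty$, and
\begin{equation}\label{E:angle}
\Theta=\sqrt\lambda\,V(b)-2\sum_n\left(\sqrt\lambda\,\mu_n-\arctan(\sqrt\lambda\,\mu_n)\right).
\end{equation}
In particular, $\ee^{\ii\Theta}=\Delta(\ii\sqrt\lambda)$, where
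$$
\Delta(z)=\ee^{zV(b)}\prod_n\frac{1+z\mu_n}{1-z\mu_n}\,\ee^{-2z\mu_n}.
$$

\textup{(iii)} If $\int_\reals(1+\Psi(\xi))^{-1}\dd\xi<\infty$, then, for $t>0$,
\begin{equation}\label{E:law}
\p\{A_{\tau\wedge\ee_q}>t\}=\sum_\mu r_\mu\,\ee^{-t/\mu^2},\qquad r_\mu=\lim_{z\to1/\mu}(1-z\mu)\Delta(z).
\end{equation}
The sum runs over the distinct non-zero eigenvalues of $H$ and converges absolutely.
\end{theorem}

The condition in (iii) holds, for example, whenever $X$ has a Gaussian component. A variant of (ii), given in Section~\ref{S:conclusion}, applies as soon as $\Psi$ grows at least like a positive power.

Our last statement is more elementary. It covers other starting points, the deficit at time $\tau$, and compound Poisson processes. Let
$$
O(x,\dd z)=\e_x\big[\ee^{-q\tau_0^-};\tau_0^-<\infty,\ X_{\tau_0^-}\in\dd z\big],
$$
a kernel determined by the descending Wiener--Hopf factor. With $U$ and $D$ independent and $\theta\ge0$, define
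\begin{align*}
Kf(x)&=\rho\int O(x,\dd z)\,\e\big[f(z-D+U);\ z-D\ge-b,\ z-D+U\ge0\big],\\
h_\theta(x)&=\frac1{\e[\ee^{-\theta D}]}\int O(x,\dd z)\,\e\big[\ee^{\theta(z-D)};\ z-D<-b\big].
\end{align*}

\begin{proposition}\label{P:series}
Let $X$ be any L\'evy process, not a subordinator if $q=0$. Then, for $x\in\reals$,
$$
\e_x\left[\ee^{-q\tau-\lambda A_\tau+\theta X_\tau};\tau<\infty\right]=\sum_{n\ge0}K^nh_\theta(x).
$$
The error after $n$ terms is at most $r^n$, where $r=\rho\,\p\{X_{\ee_p}\ge0\}<1$.
\end{proposition}

The results of \cite{LRZ} have been extended in two directions. The first keeps the absence of positive jumps. Loeffen, Renaud and Zhou \cite{LoRZ} simplified the formulas and treated intervals. Li and Palmowski \cite{LP} allowed locally bounded weights, and Noba and P\'erez \cite{NP} allowed general additive functionals. All of this work rests on scale functions.

The second direction allows jumps of both signs. Most formulas here require jumps of exponential or rational type; see \cite{CCW} and the discussion in \cite{WZY}. For a general process, Wu, Zhou and Yu \cite{WZY} obtained the joint law of $(A_{\ee_q},X_{\ee_q})$, with no barrier. To our knowledge, Theorems~\ref{T:general} and~\ref{T:sym} and Corollary~\ref{C:dual} are new. They concern half-lines only, so they do not contain the weighted results of \cite{LP,NP}. Also, $Q$ is in general a series and not an elementary function.

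Several of our tools are borrowed. The zigzag, which comes from observing $X$ at Poisson epochs, was used for exit problems by Albrecher and Ivanovs \cite{AI}. Splitting at an extremum, time reversal and cyclic shifts are classical \cite{Feller,Spitzer}, and coupled recursions of the kind derived below go back to Baxter \cite{Baxter}. The integral equations behind Theorem~\ref{T:general} form a Zakharov--Shabat system. The link between such systems and Hankel operators is well known \cite{Blower,Kraj}, and the ratio $\det(I+zH)/\det(I-zH)$ plays a role for positive Hankel operators in \cite{Push}. The iteration in Proposition~\ref{P:series} is in the spirit of the treatment of two-sided exit in \cite{KKVK}.

Section~\ref{S:prelim} gathers the facts that we need. Sections~\ref{S:T1} to~\ref{S:P} contain the proofs. In Section~\ref{S:appl} we recover the spectrally negative formula and discuss stable processes and risk models.

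\section{Wiener--Hopf factors and fluctuation identities}\label{S:prelim}

The Wiener--Hopf theorem (see \cite[Chapter VI]{Bertoin} and \cite[Section 45]{Sato}) holds for every L\'evy process. It states that $-\underline X_{\ee_p}$ and $X_{\ee_p}-\underline X_{\ee_p}$ are independent, with the laws of $D$ and $U$, and that
\begin{equation}\label{E:WH}
\e\big[\ee^{\ii\xi\overline X_{\ee_p}}\big]=\exp\left(\int_0^\infty\frac{\ee^{-pt}}t\,\e\big[\ee^{\ii\xi X_t}-1;X_t>0\big]\dd t\right).
\end{equation}

Since $X$ is not compound Poisson, the law of $X_{\ee_p}$, which is that of $U_1-D_1$, has no atoms \cite[Proposition I.15]{Bertoin}. Hence, almost surely, no two peaks are equal and no two troughs are equal. Moreover, at least one of $U$ and $D$ is atomless. The terms $n\ge2$ in \eqref{E:Q} are atomless, so \emph{at least one of $Q$ and $\hQ$ is atomless}. Finally, $Q[0,b]$ is at most the expected number of record minima of the random walk $(T_n)$ in $[-b,0]$. This is finite by renewal theory.

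For $q>0$, the Spitzer--Baxter identity \cite[Section XVIII.3]{Feller} gives
\begin{align*}
M(\xi):=\sum_{m\ge0}\rho^m\,\e\big[\ee^{\ii\xi P_m};P_1,\dots,P_m>0\big]
&=\exp\left(\sum_{n\ge1}\frac{\rho^n}n\,\e\big[\ee^{\ii\xi P_n};P_n>0\big]\right)\\
&=\exp\left(\int_0^\infty\frac{\ee^{-qt}-\ee^{-pt}}t\,\e\big[\ee^{\ii\xi X_t};X_t>0\big]\dd t\right).
\end{align*}
The last step uses that $P_n$ has the law of $X$ at an independent Gamma$(n,p)$ time. Comparing with \eqref{E:WH}, we get
\begin{equation}\label{E:M}
(1-\rho)\rho^{-1/2}M(\xi)\,\e[\ee^{\ii\xi U}]=c\,\e\big[\ee^{\ii\xi\overline X_{\ee_q}}\big].
\end{equation}

Now take an independent Poisson process of rate $p$. Give each epoch, independently, type $\lambda$ with probability $\rho$ and type $q$ otherwise. Let $\ee_q$ be the first epoch of type $q$. By the Wiener--Hopf theorem, we may take $P_n$ to be the value of $X$ at the $n$-th epoch, and $T_n$ to be the infimum of $X$ between epochs $n-1$ and $n$. Given $X$ and $\ee_q$, the probability that $X$ is negative at no epoch of type $\lambda$ before time $t$ is $\ee^{-\lambda A_t}$. Therefore
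\begin{equation}\label{E:obs1}
1-u(b)=\sum_{n\ge1}\rho^n\,\p\{P_1,\dots,P_{n-1}>0,\ P_n\le0,\ T_1,\dots,T_n\ge-b\},
\end{equation}
and, for $q>0$,
\begin{multline}\label{E:obs2}
\e\left[\ee^{-\lambda A_{\ee_q}+\ii\xi X_{\ee_q}};\ee_q<\tau\right]\\
=(1-\rho)\sum_{n\ge1}\rho^{n-1}\,\e\big[\ee^{\ii\xi P_n};P_1,\dots,P_{n-1}>0,\ T_1,\dots,T_n\ge-b\big].
\end{multline}

\begin{lemma}\label{L:volterra}
Let $\alpha,\beta$ be locally finite complex measures on $[0,\infty)$, one of them atomless, and let $M\in\mathbb C$. The system
$$
g(b)=M-\int_{[0,b]}f\,\dd\beta,\qquad f(b)=\int_{[0,b]}g\,\dd\alpha,\qquad b\ge0,
$$
has exactly one locally bounded measurable solution, namely $g=M\,\C[\alpha,\beta]$ and $f=M\,\Sn[\alpha,\beta]$.
\end{lemma}

\begin{proof}
The diagonal is null for $|\alpha|\otimes|\beta|$, so weak and strict inequalities between consecutive variables give the same iterated integrals. Hence the two series solve the system. Conversely, repeated substitution of one equation into the other produces these series. The remainder after $k$ steps is at most a constant times $\big((|\alpha|+|\beta|)[0,b]\big)^k/k!$.
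\end{proof}

When $X$ is symmetric, we also use the following facts from \cite[Chapter VI]{Bertoin}. The measure $V$ is the potential measure of a possibly killed subordinator, whose Laplace exponent $\kappa$ satisfies $|\kappa(\ii\xi)|^2=q+\Psi(\xi)$. For measurable $f\ge0$ and $x\ge0$,
\begin{equation}\label{E:green}
\e_x\left[\int_0^{\tau_0^-\wedge\ee_q}f(X_t)\,\dd t\right]=\int_{[0,x]}V(\dd y)\int_{[0,\infty)}V(\dd z)\,f(x-y+z).
\end{equation}
For $q>0$ this restates the Wiener--Hopf theorem, and the case $q=0$ follows by monotone convergence. In the symmetric case $U$ and $D$ have the same law, so $Q=\hQ$, and both $Q$ and $V$ are atomless.

\section{Proof of Theorem~\ref{T:general}}\label{S:T1}

We cut the zigzag at its lowest trough, and then cut the remaining piece at its lowest peak. What is left is a zigzag of the original kind. This yields a closed pair of equations, to which Lemma~\ref{L:volterra} applies.

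\subsection{Two splittings}
Introduce a second zigzag, which starts at a trough:
$$
T_0'=0,\qquad P_k'=T_{k-1}'+U_k',\qquad T_k'=P_k'-D_k',
$$
where the steps are independent copies of $U$ and $D$. For $j\ge1$, let
\begin{align*}
B_j&=\Big\{P_1,\dots,P_{j-1}>0,\ T_j=\min_{k\le j}T_k\Big\},\\
B_j'&=\Big\{T_1',\dots,T_{j-1}'\ge0,\ P_j'=\min_{1\le k\le j}P_k'\Big\}.
\end{align*}

\begin{lemma}\label{L:split}
\textup{(a)} The sequence $(P_{j+k-1}-T_j,\,T_{j+k}-T_j)_{k\ge1}$ is independent of $(\ind_{B_j},T_j)$ and has the law of $(P_k',T_k')_{k\ge1}$. Moreover,
$$
\sum_{j\ge1}\rho^{\,j-1/2}\,\p\{B_j,\,-T_j\in\dd y\}=Q(\dd y).
$$
\textup{(b)} The sequence $(T_{j+k-1}'-P_j',\,P_{j+k}'-P_j')_{k\ge1}$ is independent of $(\ind_{B_j'},P_j')$ and has the law of $(T_k,P_k)_{k\ge1}$. Moreover,
$$
\sum_{j\ge1}\rho^{\,j-1/2}\,\p\{B_j',\,P_j'\in\dd y\}=\hQ(\dd y).
$$
\end{lemma}

\begin{proof}
The statements about the shifted sequences follow from the independence of the steps, and the sum in (a) is \eqref{E:Q}. For the sum in (b), read the first $2j-1$ steps backwards. That is, put
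$$
\widehat T_k=T_{j-k}'-P_j'\quad(1\le k\le j),\qquad \widehat P_k=P_{j-k}'-P_j'\quad(1\le k<j).
$$
This zigzag starts from $0$, goes down by copies of $U$ and goes up by copies of $D$. So it has the law of the zigzag of $-X$ up to its $j$-th trough. We have $-\widehat T_j=P_j'$. Up to a null set, $B_j'$ is the event that $\widehat P_1,\dots,\widehat P_{j-1}>0$ and $\widehat T_j=\min_{k\le j}\widehat T_k$.
\end{proof}

\subsection{Proof of (i)}
For $y\ge0$, let
$$
w(y)=\sum_{m\ge1}\rho^{\,m-1/2}\,\p\{T_1',\dots,T_{m-1}'\ge0,\ P_1',\dots,P_{m-1}'>y,\ P_m'\le y\}.
$$
The events in this sum are disjoint, so $0\le w\le1$.

In the $n$-th term of \eqref{E:obs1}, let $T_j=-y$ be the lowest of $T_1,\dots,T_n$, and put $m=n-j+1$. The event in that term then splits into two parts. The first is $B_j\cap\{y\le b\}$. The second, for the zigzag seen from $T_j$, is the event in the $m$-th term of $w(y)$. Since $\rho^n=\rho^{\,j-1/2}\rho^{\,m-1/2}$, Lemma~\ref{L:split}(a) gives
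\begin{equation}\label{E:sys1}
u(b)=1-\int_{[0,b]}w(y)\,Q(\dd y).
\end{equation}

For the second equation, let $N$ be independent of the zigzag, with $\p\{N\ge m\}=\rho^{m-1}$ for $m\ge1$. Thus $N=\infty$ if $q=0$. Call the peak $P_m'$ \emph{admissible} if $m\le N$ and $T_1',\dots,T_{m-1}'\ge0$. Summing over the first admissible peak in $[0,b]$ shows that
$$
w(b)=\sqrt\rho\ \p\{\text{some admissible peak is at most }b\}.
$$
Almost surely there is a lowest admissible peak. This is clear if only finitely many peaks are admissible. Otherwise the non-degenerate random walk $(T_m')$ stays non-negative. It then tends to $+\infty$, and so does $P_m'\ge T_{m-1}'$.

Up to a null set, the lowest admissible peak is $P_j'$ if and only if $j\le N$, $B_j'$ occurs, and no later admissible peak is at most $P_j'$. Condition on $\{j\le N\}\cap B_j'$ and on $P_j'=y$. By Lemma~\ref{L:split}(b), the probability that $P_{j+n}'$ is the first later admissible peak not exceeding $y$ is
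$$
\rho^n\,\p\{P_1,\dots,P_{n-1}>0,\ P_n\le0,\ T_1,\dots,T_n\ge-y\}.
$$
By \eqref{E:obs1}, the probability that there is no such peak is $u(y)$. Summing over $j$ and using Lemma~\ref{L:split}(b) again, we obtain
\begin{equation}\label{E:sys2}
w(b)=\int_{[0,b]}u(y)\,\hQ(\dd y).
\end{equation}
Lemma~\ref{L:volterra} now yields $u=\C[\hQ,Q]$ and $w=\Sn[\hQ,Q]$. In particular, $w$ is the function named in Corollary~\ref{C:dual}.

\subsection{Proof of (ii)}
Here $\rho<1$, so the following series converge absolutely and define bounded functions:
\begin{align*}
f(b)&=\sum_{n\ge1}\rho^{\,n-1/2}\,\e\big[\ee^{\ii\xi T_n};P_1,\dots,P_{n-1}>0,\ T_1,\dots,T_n\ge-b\big],\\
g(b)&=\sum_{m\ge0}\rho^m\,\e\big[\ee^{\ii\xi T_m'};T_1',\dots,T_m'\ge0,\ P_1',\dots,P_m'>b\big].
\end{align*}
Split the $n$-th term of $f(b)$ at the lowest trough $T_j=-y$, and put $m=n-j$. Lemma~\ref{L:split}(a) gives
$$
f(b)=\int_{[0,b]}\ee^{-\ii\xi y}g(y)\,Q(\dd y).
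$$
The random walks $(T_m')$ and $(P_m)$ have the same law, so
$$
M(\xi)-g(b)=\sum_{m\ge1}\rho^m\,\e\Big[\ee^{\ii\xi T_m'};T_1',\dots,T_m'\ge0,\ \min_{1\le k\le m}P_k'\le b\Big].
$$
Split the $m$-th term at the lowest peak $P_j'=y$, and put $n=m-j+1$. Seen from $P_j'$, the rest of the zigzag must satisfy $T_1,\dots,T_n\ge-y$ and $P_1,\dots,P_{n-1}>0$, and it ends at $T_n=T_m'-y$. Lemma~\ref{L:split}(b) gives
$$
g(b)=M(\xi)-\int_{[0,b]}\ee^{\ii\xi y}f(y)\,\hQ(\dd y).
$$
By Lemma~\ref{L:volterra}, $f=M(\xi)\,\Sn[\ee^{-\ii\xi y}Q,\ee^{\ii\xi y}\hQ]$. Since $P_n=T_n+U_n$, the right-hand side of \eqref{E:obs2} equals $(1-\rho)\rho^{-1/2}\,\e[\ee^{\ii\xi U}]\,f(b)$. Equation~\eqref{E:M} completes the proof. \qed

\section{Proof of Corollary~\ref{C:dual}}

Apply \eqref{E:sys1} and \eqref{E:sys2} to both $X$ and $-X$. With the initial values $u=\widehat u=1$ and $w=\widehat w=0$ at $0-$, they read
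\begin{equation}\label{E:ZS}
\dd u=-w\,\dd Q,\qquad \dd w=u\,\dd\hQ,\qquad \dd\widehat u=-\widehat w\,\dd\hQ,\qquad \dd\widehat w=\widehat u\,\dd Q .
\end{equation}
One of $Q$ and $\hQ$ is atomless, so each of the products $u\widehat u$ and $w\widehat w$ has a continuous factor. The product rule therefore has no jump term, and
$$
\dd(u\widehat u+w\widehat w)=-u\widehat w\,\dd\hQ-\widehat uw\,\dd Q+w\widehat u\,\dd Q+\widehat wu\,\dd\hQ=0 .
$$
This proves the first identity.

For $q>0$, Theorem~\ref{T:general}(ii) with $\xi=0$ gives $v=c\,\widehat w$ and $\widehat v=\widehat c\,w$. Since $\p\{X_t=0\}=0$ for almost every $t$, Frullani's integral gives
$$
c\,\widehat c=\frac{q^2}{\lambda p}\cdot\frac pq=\frac q\lambda ,
$$
and \eqref{E:dual} follows. \qed

\section{Proof of Theorem~\ref{T:sym}}

Throughout this section, write $A=A_{\tau\wedge\ee_q}$.

\subsection{Proof of (i)}
Since $Q=\hQ$ is atomless, $J_k(b)=\Theta^k/k!$. The ordered cosine and sine are thus $\cos\Theta$ and $\sin\Theta$. For $q>0$ we have $c=\widehat c=\sqrt{q/\lambda}$, and \eqref{E:cos} follows from \eqref{E:uv}. For $q=0$, the two formulas in \eqref{E:cos} coincide.

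By \eqref{E:green}, $\e[A]\le V(b)^2<\infty$. So $\cos\Theta>0$ for every $b$. As $\Theta$ is continuous in $b$ and vanishes at $0$, we get $\Theta<\pi/2$.

If $q>0$, the second expectation in \eqref{E:cos} tends to $0$ as $b\to\infty$. Hence $\sin^2\Theta\to\rho$, and the first formula gives $\e[\ee^{-\lambda A_{\ee_q}}]=\sqrt{q/p}$. Letting $q\downarrow0$ shows that $A_\infty=\infty$ almost surely. Therefore $\Theta\to\pi/2$ when $q=0$.

\subsection{The moments}
For a bounded measurable $f$ on $[0,b]$, extended by zero, direct substitution shows that $H^2f(x)$ is the right-hand side of \eqref{E:green}. Shift $X$ upwards by $b$. Kac's moment formula, that is, the Markov property applied repeatedly, then gives
\begin{equation}\label{E:kac}
\e[A^n]=n!\,a_{2n}(b),\qquad\text{where }a_k(b)=(H^k1)(b).
\end{equation}
For $y_1,y_2,\ldots\ge0$, put $s_i=y_1-y_2+\dots+(-1)^{i-1}y_i$. Expanding $H^k$ gives $a_0=1$ and
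$$
a_k(b)=V^{\otimes k}\{s_1,\dots,s_k\in[0,b]\}\le V(b)^k .
$$
For odd $j$, define the measure
$$
\gamma_j(\dd y)=V^{\otimes j}\{0\le s_i\le s_j\text{ for all }i\le j,\ s_j\in\dd y\}.
$$
Thus $\gamma_1=V$ and $\gamma_j[0,b]\le V(b)^j$.

Since $V$ is atomless, hyperplanes are null for $V^{\otimes k}$. So each $\gamma_j$ is atomless, and almost everywhere the maximum of $s_1,\dots,s_k$ is attained at a single index $j$, which is odd. The constraints on the later terms say that $s_j-s_{j+i}=y_{j+1}-y_{j+2}+\cdots$ lies in $[0,s_j]$. Hence, for $k\ge1$,
$$
a_k(b)=\sum_{j\le k,\ j\text{ odd}}\ \int_{[0,b]}a_{k-j}(y)\,\gamma_j(\dd y).
$$
Let $|z|V(b)<1$ and $\Gamma=\sum_{j\text{ odd}}z^j\gamma_j$. The bounded function $\varphi(y)=\sum_kz^ka_k(y)$ on $[0,b]$ solves $\varphi(y)=1+\int_{[0,y]}\varphi\,\dd\Gamma$. As $\Gamma$ is atomless,
\begin{equation}\label{E:exp}
\sum_{k\ge0}z^ka_k(b)=\exp\Big(\sum_{j\text{ odd}}z^j\gamma_j[0,b]\Big).
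\end{equation}

\subsection{The traces}

\begin{lemma}\label{L:trace}
Let $m\ge2$ and suppose that $\int_\reals(1+\Psi)^{-m/2}\dd\xi<\infty$. Then $H$ belongs to the Schatten class $\mathfrak S_m$, and
$$
\gamma_j[0,b]=\frac2j\tr H^j\qquad\text{for odd }j\ge m .
$$
If $m=2$, then $V$ has a density which lies in $L^2(0,b)$.
\end{lemma}

\begin{proof}
The L\'evy--Khintchine formula for $\kappa$ gives
$$
|\kappa(1+\ii\xi)|\ge\kappa(1)>0,\qquad|\kappa(1+\ii\xi)-\kappa(\ii\xi)|\le\kappa(1).
$$
So $|\kappa(1+\ii\xi)|^2$ is at least a positive multiple of $1+\Psi(\xi)$. The Fourier transform $1/\kappa(1+\ii\xi)$ of $\ee^{-y}V(\dd y)$ is therefore in $L^m$. For $m=2$, Plancherel's theorem gives the density.

The operator $H$ is the reflection $f\mapsto f(b-\cdot)$ followed by
$$
f\mapsto\ee^{x}\,\ind_{[0,b]}\cdot\big((\ee^{-y}V)*(\ee^{-x}f)\big).
$$
For $m\ge2$, the product of multiplication by an $L^m$ function and a Fourier multiplier with symbol in $L^m$ lies in $\mathfrak S_m$ \cite[Theorem 4.1]{Simon}. Hence $H\in\mathfrak S_m$.

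Let $\phi_\epsilon$ be a smooth probability density supported in $(0,\epsilon)$. Let $H_\epsilon$ be the operator built from $V_\epsilon=V*\phi_\epsilon$, and let $\nu_\epsilon$ be the density of $V_\epsilon$. Then $H_\epsilon=R_\epsilon H$, where $R_\epsilon$ is convolution with $\phi_\epsilon$ on $L^2(0,b)$. The contractions $R_\epsilon$ converge strongly to the identity. Therefore $H_\epsilon\to H$ in $\mathfrak S_m$, and $\tr H_\epsilon^j\to\tr H^j$ for $j\ge m$.

The kernel of $H_\epsilon$ is the continuous function $\nu_\epsilon(x+x'-b)$. With indices taken modulo $j$,
$$
\tr H_\epsilon^j=\int_{[0,b]^j}\prod_{i=1}^j\nu_\epsilon(x_i+x_{i+1}-b)\,\dd x .
$$
For odd $j$, the change of variables $y_i=x_i+x_{i+1}-b$ has Jacobian $2$. Its inverse is $2x_i=b+\ell_i$, where $\ell_i=y_i-y_{i+1}+\dots+y_{i+j-1}$. So
$$
\tr H_\epsilon^j=\tfrac12V_\epsilon^{\otimes j}(\Lambda),\qquad\Lambda=\Big\{y\in[0,\infty)^j\colon\max_i|\ell_i|\le b\Big\}.
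$$
The set $\Lambda$ is a compact polytope, and its boundary is null for $V^{\otimes j}$. Letting $\epsilon\to0$ gives $\tr H^j=\frac12V^{\otimes j}(\Lambda)$.

Since $\ell_i+\ell_{i+1}=2y_i\ge0$, we have $\max_i|\ell_i|=\max_i\ell_i$. Ties are null, so cyclic symmetry gives
$$
V^{\otimes j}(\Lambda)=j\,V^{\otimes j}\Big\{\ell_1=\max_i\ell_i\le b\Big\}.
$$
Finally, $\ell_1=s_j$ and $\ell_{i+1}=(-1)^i(s_j-2s_i)$ for $1\le i<j$. Thus $\ell_{i+1}\le\ell_1$ means $s_i\ge0$ for even $i$, and $s_i\le s_j$ for odd $i$. Because the $y_i$ are non-negative, these conditions together are equivalent to $0\le s_i\le s_j$ for all $i$. Hence $V^{\otimes j}(\Lambda)=j\,\gamma_j[0,b]$.
\end{proof}

\subsection{Proof of (ii) and (iii)}\label{S:conclusion}
Use Lemma~\ref{L:trace} with $m=3$. The product $\Delta$ converges to a meromorphic function. Since $\log\frac{1+x}{1-x}=2\sum_{j\text{ odd}}x^j/j$, Equation~\eqref{E:exp} becomes
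\begin{equation}\label{E:Delta}
\sum_{k\ge0}z^ka_k(b)=\Delta(z)\qquad\text{for small }|z|.
\end{equation}
Let $\widetilde\Theta(\lambda)$ be the right-hand side of \eqref{E:angle}, so that $\Delta(\ii\sqrt\lambda)=\ee^{\ii\widetilde\Theta(\lambda)}$. Taking real parts in \eqref{E:Delta} and using \eqref{E:kac}, we get
$$
\e[\ee^{-\lambda A}]=\cos\widetilde\Theta(\lambda)
$$
for small $\lambda>0$. Both sides are real-analytic in $\lambda>0$, so the equality holds for all $\lambda>0$.

Now $\e[A]=a_2(b)=V(b)^2/2\in(0,\infty)$, so $\cos\widetilde\Theta$ takes its values in $(0,1)$. The function $\widetilde\Theta$ is continuous and is equivalent to $\sqrt\lambda\,V(b)$ as $\lambda\downarrow0$. It therefore stays in $(0,\pi/2)$, and (i) gives $\widetilde\Theta=\Theta$. This proves (ii).

If we assume only that $\int_\reals(1+\Psi)^{-m/2}\dd\xi<\infty$ for some odd $m\ge3$, the same argument gives
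$$
\Theta=\sum_{j<m,\ j\text{ odd}}(-1)^{(j-1)/2}\lambda^{j/2}\gamma_j[0,b]+2\sum_n\operatorname{arctan}_m(\sqrt\lambda\,\mu_n),
$$
where $\operatorname{arctan}_m$ is $\arctan$ minus its Taylor polynomial of degree $m-2$.

Under the assumption of (iii), $V$ has a density $\nu\in L^2(0,b)$. Since $Hf(b)=\langle\nu,f\rangle$, we have $a_k(b)=\langle\nu,H^{k-1}1\rangle$ for $k\ge1$. Let $\Pi_\mu$ be the spectral projection of $H$ at $\mu$, and put $\beta_\mu=\langle\nu,\Pi_\mu1\rangle$. By the Cauchy--Schwarz inequality, $\sum_\mu|\beta_\mu|<\infty$. By \eqref{E:Delta} and analytic continuation,
$$
\Delta(z)=1+z\beta_0+\sum_{\mu\ne0}\frac{z\beta_\mu}{1-z\mu}.
$$
Hence $r_\mu=\beta_\mu/\mu$. Taking real parts at $z=\ii\sqrt\lambda$, we obtain
$$
\int_0^\infty\ee^{-\lambda t}\,\p\{A>t\}\,\dd t=\frac{1-\cos\Theta}{\lambda}=\sum_{\mu\ne0}\frac{r_\mu}{\lambda+\mu^{-2}} .
$$
As $\sum_\mu|r_\mu|\mu^2<\infty$, the right-hand side is the Laplace transform of the series in \eqref{E:law}. That series converges absolutely and locally uniformly on $(0,\infty)$, because $|\mu|^{-1}\ee^{-t/\mu^2}$ is bounded in $\mu$. Both sides of \eqref{E:law} are right-continuous, so they agree for all $t>0$. \qed

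\section{Proof of Proposition~\ref{P:series}}\label{S:P}

Let $F(x)\in[0,1]$ be the expectation in the statement. No occupation time accrues before $\tau_0^-$, and $\tau_0^-\le\tau$. So $F(x)=\int O(x,\dd z)F(z)$.

Start $X$ from $z\le0$ and consider the first Poisson epoch of Section~\ref{S:prelim}. A path contributes to $F(z)$ in one of two ways. Either $\tau$ comes before this epoch, or it comes later, in which case the epoch must be of type $\lambda$ and find $X$ non-negative. Therefore
$$
F(z)=\e_z\big[\ee^{-p\tau+\theta X_\tau};\tau<\infty\big]+\rho\,\e\big[F(z-D+U);\ z-D\ge-b,\ z-D+U\ge0\big].
$$
On $\{\tau<\ee_p\}$, the strong Markov property shows that $X_\tau-\underline X_{\ee_p}$ is a copy of $D$, independent of $X_\tau$. So the first term equals $\e[\ee^{\theta(z-D)};z-D<-b]/\e[\ee^{-\theta D}]$.

Thus $F=h_\theta+KF$. Since $O(x,\cdot)$ is a subprobability measure on $(-\infty,0]$, we have $K1\le\rho\,\p\{U-D\ge0\}=r$. Also, $r=1$ only if $q=0$ and $X$ is a subordinator. Iterating leaves the remainder $0\le K^nF\le r^n$. \qed

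\section{Applications}\label{S:appl}

\subsection{Spectrally negative processes}
Suppose that $X$ has no positive jumps and that $\e[X_1]\ge0$, and take $q=0$. Let $W=W^{(\lambda)}$ be the $\lambda$-scale function, and let $Z(b)=1+\lambda\int_0^bW(y)\,\dd y$. The variable $U$ is exponential, with rate $\Phi=\Phi(\lambda)$ in the notation of \cite{LRZ}. By \cite[Corollary 2(i)]{LoRZ}, the time spent in $(0,b)$ before passage above $b$ has Laplace transform $\widehat u(b)=1/Z(b)$. We show how Corollary~\ref{C:dual} turns this simple formula into the one for $u$.

The dual zigzag has exponential downward steps. Given the earlier steps, and on $\{\widehat P_{n-1}\ge0\}$, the density of $-\widehat T_n$ at $y>0$ is $\Phi$ times the probability that $-\widehat T_n>y$. So $\hQ$ has density
$$
\Phi\sum_{n\ge1}\p\big\{\widehat P_1,\dots,\widehat P_{n-1}>0,\ \widehat T_1,\dots,\widehat T_{n-1}\ge-y>\widehat T_n\big\}=\Phi\,\widehat u(y).
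$$
Indeed, the sum is the probability that $-X$ passes below $-y$ before it is observed to be negative, and that passage time is almost surely finite.

The third equation in \eqref{E:ZS} now gives $\widehat w=Z'/(\Phi Z)=\lambda W/(\Phi Z)$. The second gives, almost everywhere,
$$
w'=\Phi\,u\widehat u=\Phi(1-w\widehat w)=\Phi-wZ'/Z .
$$
Since $w(0)=0$, we get $w(b)=\Phi\int_0^bZ(y)\,\dd y/Z(b)$. As $u=Z\cdot(1-w\widehat w)$, we conclude that
$$
\e\left[\ee^{-\lambda A_\tau}\right]=Z(b)-\frac{\lambda W(b)}{Z(b)}\int_0^bZ(y)\,\dd y .
$$
This is the quantity in \cite[Theorem 2]{LRZ}. It agrees with the short form found in \cite{LoRZ}, once the contribution of $\{\tau=\infty\}$ is added there.

\subsection{Brownian motion and symmetric stable processes}
Take $q=0$. For standard Brownian motion, $V(b)=\sqrt2\,b$ and $Hf(x)=\sqrt2\int_{b-x}^bf(y)\,\dd y$. The functions $\sin((n+\frac12)\pi x/b)$, $n\ge0$, form a complete system of eigenfunctions, with eigenvalues
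$$
\mu_n=(-1)^n\frac{2V(b)}{(2n+1)\pi}.
$$
Leibniz's series gives $\sum_n\mu_n=V(b)/2$. Euler's product then gives $\Delta(z)=\sec(zV(b))+\tan(zV(b))$. Hence $\cos\Theta=1/\cosh(b\sqrt{2\lambda})$, which is the classical formula.

For $\Psi(\xi)=|\xi|^\alpha$ with $0<\alpha<2$, we have $\kappa(s)=s^{\alpha/2}$, and
$$
Hf(x)=\frac1{\Gamma(\alpha/2)}\int_0^xy^{\alpha/2-1}f(b-x+y)\,\dd y
$$
is a reflected Riemann--Liouville integral. Formula \eqref{E:angle} holds for $\alpha>2/3$, and its variant holds for every $\alpha$. For $\alpha>1$, Equation~\eqref{E:law} gives the distribution of $A_\tau$. The eigenvalues are $b^{\alpha/2}$ times those for $b=1$, so a single spectrum serves for all $b$ and $\lambda$.

\subsection{Insurance risk models}
Let $X$ be the surplus of a company that may have sudden gains as well as claims. Declare Parisian ruin at the first epoch of an independent Poisson process of rate $\lambda$ at which the surplus is negative. This is equivalent to granting an exponential delay to each negative excursion; see \cite{AI,LRZ}. Declare bankruptcy as soon as the surplus falls below $-b$.

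By Theorem~\ref{T:general} with $q=0$, the probability that Parisian ruin occurs, and precedes bankruptcy, is $1-\C[\hQ,Q](b)$. No net profit condition is needed. If the surplus is symmetric, this probability is $1-\cos Q[0,b]$. For any initial capital, Proposition~\ref{P:series} gives the joint transform of the time of bankruptcy and the deficit, on the event that bankruptcy comes first.

\end{document}
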